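\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QK}{\mathbb{K}}
\newcommand{\QB}{\mathbb{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jnd}{\mathcal{J}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Maximality and classification results for quantum symmetry groups}
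\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum group $H^+(p,q)$ of Banica and Skalski is a maximal quantum subgroup of $O^+(p,q)$ whenever $2p+q\geq 2$. In particular $H_N^+$ is maximal in $O_N^+$, and the quantum isometry group of the dual of $\mathbb{F}_p$ is maximal in $O_{2p}^+$. For $N\geq 5$ we then determine all compact quantum groups between $S_N^+=S^+(0,N)$ and $O_N^+=O^+(0,N)$, with no easiness assumption. They form an explicit countable list, and the bound $N\geq5$ is sharp. In contrast, for $p\geq1$ and $(p,q)\neq(1,0)$ there are continuum many pairwise non-isomorphic quantum groups between $S^+(p,q)$ and $O^+(p,q)$.
\end{abstract}

\maketitle

\section*{Introduction}

The free orthogonal quantum group $O_N^+$ and its subgroups $B_N^+$, $H_N^+$ and $S_N^+$ are the basic examples of liberations of classical compact groups (\cite{BSp}). Banica and Skalski extended them in \cite{BSk} to a square of two-parameter families,
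\[\begin{matrix}
O^+(p,q)&\supset&B^+(p,q)\\
\cup&&\cup\\
H^+(p,q)&\supset&S^+(p,q)
\end{matrix}\]
acting on a space of dimension $N=2p+q$. The central object there is $H^+(p,q)$. Its intertwiners are given by noncrossing partitions with even blocks, and $H^+(p,0)$ is the quantum isometry group of $\widehat{\mathbb{F}_p}$ computed in \cite{BhS}. The paper \cite{BSk} also studies the quantum group generated by $B^+(p,q)$ and $H^+(p,q)$, and asks whether the families constructed exhaust the natural possibilities. That question is examined there for conditions imposed on individual entries of the fundamental representation.

Here we consider it for arbitrary intermediate quantum groups. The results are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
parameters & $\QG$ lies between & possibilities for $\QG$ & Theorem\\ \hline
$2p+q\geq2$ & $H^+(p,q)$, $O^+(p,q)$ & the two endpoints & \ref{thmA}\\ \hline
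$p=0$, $q\geq5$ & $S^+(p,q)$, $O^+(p,q)$ & an explicit countable list & \ref{thmB}\\ \hline
$p\geq1$, $(p,q)\neq(1,0)$ & $S^+(p,q)$, $O^+(p,q)$ & continuum many & \ref{thmC}\\ \hline
\end{tabular}
\end{center}

The list in the second row is given in the next table. There $\tau$ is the reflection in the hyperplane $\sum x_i=0$, $\Gamma$ is a quotient of $\bz_2\star\bz_2$ and $\Lambda$ is a subgroup of $\Gamma$. Precise definitions are in Section \ref{secclass}.

\begin{center}
\begin{tabular}{|c|c|}\hline
fundamental representation & quantum groups $S_N^+\subset\QG\subset O_N^+$, $N\geq5$\\ \hline
irreducible & $O_N^+$; \ $H_N^+$, $S_{N+1}^+$, $S_{N+1}^+\times\bz_2$ and their $\tau$-conjugates\\ \hline
reducible & $B_N^+$, $B_N^{\#+}$, $\QB_\ell$ $(1\leq\ell\leq\infty)$; \ $S_N^+(\Gamma,\Lambda)$\\ \hline
\end{tabular}
\end{center}

Earlier results of this type concern \emph{easy} quantum groups, whose intertwiner spaces are spanned by partitions. There are seven of them between $S_N^+$ and $O_N^+$ (\cite{BSp}, \cite{We}), and none lies strictly between $H_N^+$ and $O_N^+$. It was conjectured in \cite{Ba4} that all quantum groups between $S_N^+$ and $U_N^+$ are easy. However, Gromada and Weber found non-easy orthogonal examples, by a computer search among generators with at most four legs and by constructing $\bz_2$-extensions (\cite{GW1}, \cite{GW2}, \cite{GW3}). The non-easy irreducible examples above, the series $\QB_\ell$ and several of the $S_N^+(\Gamma,\Lambda)$ are due to them. Our contribution is the completeness of the list, which requires control of intertwiners with any number of legs.

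Maximality without easiness is known for $O_N\subset O_N^*$ (\cite{BBCC}). For the related problem about $S_N\subset S_N^+$, which we do not treat, see \cite{Ba3} and \cite{McC}. Generation of $O_N^+$ by specific pairs of subgroups is studied in \cite{BCV} and \cite{Chi}.

Our method is to look at the first tensor power in which an unexpected invariant subspace appears. The partial traces of its projection are scalar. We test them against two overlapping projections coming from the smaller quantum group and find that these would have to carry more than the total mass. Studying the first new intertwiner through its partial traces and rotations is standard in the theory of planar algebras (\cite{BJ}, \cite{Jo}). The overlap estimate is, to our knowledge, new.

The plan of the paper is as follows. Section 1 fixes the notation. Section 2 contains the maximality theorem. In Section 3 we make some computations for $S_N^+$, and in Section 4 we use them to show that quantum groups containing $S_N^+$ are determined by tensor products of two small representations. Section 5 contains the classification. In Section 6 we show that the list is incomplete for $N=4$ and that no countable list exists when $p\geq1$ and $(p,q)\neq(1,0)$. We do not classify the quantum groups containing $S^+(p,q)$ for $p\geq1$, or for $p=0$ and $q\leq4$.

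\section{Definitions and notation}

For a compact quantum group $\QG$ we denote by $R(\QG)$ its Hopf $^*$-algebra and by $C(\QG)$ the universal completion. Each quantum group comes with a fundamental representation $U$. We write $\QG\subset\QK$ if there is a morphism $C(\QK)\to C(\QG)$ taking $U$ to $U$, and $\QG=\QK$ if it is an isomorphism. Representations are finite-dimensional and unitary, and subrepresentations are identified with invariant subspaces. One-dimensional representations are called \emph{group-likes}. For a group-like $g$ we write $gX$ and $Xg$ for $g\ot X$ and $X\ot g$. Traces are not normalised.

By Tannaka--Krein duality (\cite{Wo}), $\QG$ is determined by the spaces $\Hom_\QG(U^{\ot k};U^{\ot l})$. Hence:
\begin{equation}\label{crit}
\begin{minipage}{0.85\textwidth}
if $\QG\subset\QK$ and every nontrivial irreducible representation of $\QK$ stays irreducible and nontrivial on $\QG$, then $\QG=\QK$.
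\end{minipage}
\end{equation}

All our quantum groups are of Kac type. Thus the entrywise conjugate $\bar X$ of a representation $X$ is unitary, and $\sum_i e_i\ot e_i$ is fixed by both $X\ot\bar X$ and $\bar X\ot X$. In particular, partial traces of intertwiners are intertwiners, and Schur's lemma gives the following.

\begin{lem}\label{ptr}
Let $X,A,X'$ be representations of $\QG$ with $A$ irreducible, and let $P\in\End_\QG(X\ot A\ot X')$. Then for every linear operator $T$ on the space of $A$
\[\Tr\big(P(1\ot T\ot1)\big)=\frac{\Tr P\cdot\Tr T}{\dim A}.\]
\end{lem}

Let $\Jnd$ be a set of $N=2p+q$ elements, with an involution $z\mapsto\bar z$ having $q$ fixed points.

\begin{deft}[\cite{BSk}]
The algebra $C(O^+(p,q))$ is the universal $C^*$-algebra generated by the entries of a unitary matrix $U=(U_{z,y})_{z,y\in\Jnd}$ with $U_{z,y}^*=U_{\bar z,\bar y}$. The subgroups $H^+(p,q)$ and $S^+(p,q)$ are obtained by requiring the entries to be partial isometries and projections, respectively. The subgroup $B^+(p,q)$ is obtained by requiring all row and column sums to be $1$.
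\end{deft}

For $p=0$ these are $O_N^+$, $H_N^+$, $S_N^+$ and $B_N^+$. In general $O^+(p,q)$ is conjugate to $O_N^+$ by a scalar unitary matrix (\cite[Theorem 2.1]{BSk}). Put
\[\xi=\sum_z e_z\ot e_{\bar z},\qquad E=\xi\xi^*,\qquad \Theta(e_z\ot e_y)=\delta_{y,\bar z}\,e_z\ot e_{\bar z}.\]

Let $N\geq2$. By \cite{Ba1} the irreducible representations of $O^+(p,q)$ are $U_0=1$, $U_1=U$, $U_2,\ldots$, where $U_k\subset U^{\ot k}$ is the common kernel of the contractions by $\xi^*$ of neighbouring legs. We have $U_k\ot U=U_{k+1}\oplus U_{k-1}$ for $k\geq1$, and likewise for $U\ot U_k$. The dimensions $D_k$ of $U_k$ therefore satisfy
\begin{equation}\label{Dk}
D_{k+1}<ND_k\qquad(k\geq1).
\end{equation}

We use two facts about $H^+(p,q)$, from \cite[Proposition 3.7 and Theorem 4.1]{BSk}. First, it is defined inside $O^+(p,q)$ by the condition $\Theta\in\End(U\ot U)$, which is a rotated form of the condition given there. Second, its intertwiner spaces are spanned by maps $T_\pi$, where $\pi$ runs over the noncrossing partitions with blocks of even size. If the upper points $i$ and $i+1$ lie in one block of $\pi$, then $T_\pi(e_{z_1}\ot\cdots\ot e_{z_k})=0$ unless $z_{i+1}=\bar z_i$. The space $\End(U)$ is one-dimensional, and $\End(U\ot U)$ is spanned by $1$, $E$ and $\Theta$.

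\section{Quantum groups between $H^+(p,q)$ and $O^+(p,q)$}

Call a word $z_1\ldots z_k$ in $\Jnd$ \emph{reduced} if $z_{i+1}\neq\bar z_i$ for all $i$. Let $\Pi_k$ be the projection onto the span of the vectors $e_{z_1}\ot\cdots\ot e_{z_k}$ given by reduced words. Its range lies in $U_k$, and $\Tr\Pi_k=N(N-1)^{k-1}$.

\begin{lem}\label{scalar}
Every element of $\End_{H^+(p,q)}(U^{\ot k})$ acts on the range of $\Pi_k$ as a scalar.
\end{lem}

\begin{proof}
Let $\pi$ be a noncrossing partition of $k$ upper and $k$ lower points with even blocks. Suppose that some block contains two upper points, and choose such a pair at minimal distance. The points between them form a union of even blocks, so by minimality there are none. Thus $T_\pi\Pi_k=0$. Otherwise the $k$ upper points lie in $k$ different blocks. Each of these contains a lower point, so $\pi$ is the identity partition.
\end{proof}

\begin{tw}\label{thmA}
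Let $2p+q\geq2$. If $H^+(p,q)\subset\QG\subset O^+(p,q)$, then $\QG=H^+(p,q)$ or $\QG=O^+(p,q)$.
\end{tw}

\begin{proof}
If $\Theta\in\End_\QG(U\ot U)$, then $\QG=H^+(p,q)$. Otherwise $\End_\QG(U\ot U)$ is spanned by $1$ and $E$, so $U_1$ and $U_2$ are irreducible for $\QG$. By \eqref{crit} it suffices to show that all $U_k$ are.

Suppose not, and let $k\geq3$ be minimal with $U_k$ reducible. Split $U_k$ into two nonzero orthogonal $\QG$-invariant subspaces. By Lemma \ref{scalar} the projection $P$ onto one of them satisfies $P\Pi_k=0$. Consider
\[L=\Pi_{k-1}\ot1,\qquad R=1\ot\Pi_{k-1},\qquad Z=1\ot\Pi_{k-2}\ot1.\]
These are commuting projections with $L,R\leq Z$. Since $k\geq3$, we have $LR=\Pi_k$. Hence $L+R\leq Z+\Pi_k$, and
\[\Tr(PL)+\Tr(PR)\leq\Tr(PZ).\]
The range of $P$ lies in each of $U_{k-1}\ot U$, $U\ot U_{k-1}$ and $U\ot U_{k-2}\ot U$. As $U_{k-1}$ and $U_{k-2}$ are irreducible for $\QG$, Lemma \ref{ptr} evaluates the three traces:
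\[2\,\frac{N(N-1)^{k-2}}{D_{k-1}}\,\Tr P\leq\frac{N(N-1)^{k-3}}{D_{k-2}}\,\Tr P.\]
By \eqref{Dk} we get $2(N-1)\leq D_{k-1}/D_{k-2}<N$, which is false for $N\geq2$.
\end{proof}

The generation statement in \cite[Theorem 5.4]{BSk} concerns the subgroup $B^+(p,q)$. We can now allow any subgroup outside $H^+(p,q)$.

\begin{cor}
If $\QK\subset O^+(p,q)$ is not contained in $H^+(p,q)$, then $\QK$ and $H^+(p,q)$ generate $O^+(p,q)$. The quantum isometry group of $\widehat{\mathbb{F}_p}$ is a maximal quantum subgroup of $O^+(p,0)\approx O^+_{2p}$.
\end{cor}

\section{Tensor powers of representations of $S_N^+$}\label{secS}

In Sections \ref{secS}--\ref{secclass} we assume that $p=0$ and $N\geq5$, and we write $S$ for $S_N^+$. By \cite{Ba2} the irreducible representations of $S$ are $r_0=1,r_1,r_2,\ldots$, with
\[U=r_0\oplus r_1,\qquad r_k\ot r_l=r_{|k-l|}\oplus r_{|k-l|+1}\oplus\cdots\oplus r_{k+l}.\]
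Their dimensions satisfy $d_0=1$, $d_1=N-1$ and $d_{k+1}=(N-2)d_k-d_{k-1}$. Put $\rho_k=d_{k-1}/d_{k-2}$. Induction gives, for $k\geq2$,
\begin{equation}\label{dk}
d_{k-1}^2-d_kd_{k-2}=N,\qquad \rho_k>N-\tfrac{12}{5},\qquad\text{and also}\quad \rho_3\geq N-\tfrac94.
\end{equation}

Let $e=N^{-1/2}(1,\ldots,1)$ and $V=e^\perp$. Let $v$ be the matrix of $r_1$ in a real orthonormal basis of $V$. Denote by $P_0,P_1,P_2$ the projections of $V\ot V$ onto $r_0,r_1,r_2$. Let $m:V\ot V\to V$ be pointwise multiplication followed by the projection onto $V$. It is an $S$-intertwiner.

For an operator $T$ on $V\ot V$, or on $\bc^N\ot\bc^N$, define its \emph{rotation} $T^\sharp$ by
\begin{equation}\label{rot}
\la T^\sharp(x\ot y),z\ot w\ra=\la T(z\ot x),w\ot y\ra\qquad(x,y,z,w\text{ real}).
\end{equation}
Rotation is unitary for the Hilbert--Schmidt scalar product. It exchanges $1$ with $(N-1)P_0$ in the first case, and $1$ with $E$ in the second. By Frobenius reciprocity, $T\in\End_\QG(X\ot Y)$ if and only if $T^\sharp\in\Hom_\QG(Y\ot\bar Y;\bar X\ot X)$.

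\begin{lem}\label{rotP}
We have $m^*m=\frac{N-2}{N}P_1$. With $\lambda=\frac1{(N-1)(N-2)}$,
\[P_1^\sharp=P_0+\tfrac{N-3}{N-2}P_1-\tfrac1{N-2}P_2,\qquad
P_2^\sharp=\tfrac{d_2}{d_1}P_0-(1-\lambda)P_1+\lambda P_2.\]
In particular, each of these two operators has three nonzero real eigenvalues with distinct absolute values.
\end{lem}

\begin{proof}
For real $x,y,z,w\in V$,
\[\la m^*m(x\ot y),z\ot w\ra=\sum_i x_iy_iz_iw_i-\tfrac1N\la x,y\ra\la z,w\ra.\]
This gives $\Tr(m^*m)=(N-1)(N-2)/N$, and hence the first formula. It also gives $(m^*m)^\sharp=m^*m+\frac1N\big((N-1)P_0-1\big)$, and hence the second. The third follows from $P_2=1-P_0-P_1$.
\end{proof}

Let $k\geq3$ and let each of $X_1,\ldots,X_k$ be $r_1$ or $r_0\oplus r_1$. The representation $r_{j-i+1}$ occurs exactly once in $X_i\ot\cdots\ot X_j$. Let $t_{i,j}$ be the projection onto it, extended by the identity on the other legs. Put
\begin{equation}\label{LRZ}
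t=t_{1,k},\qquad L=t_{1,k-1},\qquad R=t_{2,k},\qquad Z=t_{2,k-1}.
\end{equation}
The fusion rules give $t\leq L,R\leq Z$. Unlike in Section 2, $L$ and $R$ do not commute.

If all $X_i$ equal $r_1$, then the range of $L$ is $r_k\oplus r_{k-1}\oplus r_{k-2}$. The operator $LRL$ acts on these summands by scalars $1$, $c_k^2$ and $b_k^2$, where $c_k,b_k\geq0$. In general, $L$ and $R$ commute with the projections onto $r_1$ in each leg, and $LR$ is supported on $r_1^{\ot k}$. Therefore in all cases
\begin{equation}\label{angle}
\|LR-t\|=\max(c_k,b_k).
\end{equation}

\begin{lem}\label{num}
We have $c_3<0.34$ and $b_3\leq\frac1{12}$. For $k\geq4$ we have $c_k<0.13$ and $b_k<0.21$.
\end{lem}

\begin{proof}
We work in $V^{\ot k}$. Regard $L$ as an operator on legs $1,\ldots,k-1$ and trace out the first leg. The result is $\rho_k$ times the projection onto $r_{k-2}\subset V^{\ot(k-2)}$. The same holds for $R$ and the last leg. Thus $\Tr(LR)=\rho_k^2d_{k-2}$. Also $\Tr(LR)=d_k+c_k^2d_{k-1}+b_k^2d_{k-2}$, so \eqref{dk} yields
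\[c_k^2d_{k-1}+b_k^2d_{k-2}=N/d_{k-2}.\]
We have $d_1\geq4$, $d_2\geq11$, $d_3\geq29$ and $N/d_2\leq\frac5{11}$. Hence $c_3^2\leq\frac5{44}$, and for $k\geq4$ we get $c_k^2\leq\frac5{319}$ and $b_k^2\leq\frac5{121}$.

It remains to find $b_3$. Let $\xi_V$ be the canonical vector in $V\ot V$. The copies of $r_1$ in the ranges of $L$ and $R$ are the images of the intertwiners $\eta_L=(P_2\ot1)(1\ot\xi_V)$ and $\eta_R=(1\ot P_2)(\xi_V\ot1)$. We have $\Tr(\eta_L^*\eta_L)=\Tr(\eta_R^*\eta_R)=d_2$, while $\Tr(\eta_R^*\eta_L)=\Tr(P_2P_2^\sharp)=\lambda d_2$ by \eqref{rot} and Lemma \ref{rotP}. So $b_3=\lambda\leq\frac1{12}$.
\end{proof}

\section{Representations of quantum groups containing $S_N^+$}

Let $S\subset\QG\subset O_N^+$. All group-likes of $\QG$ restrict trivially to $S$.

\begin{deft}
A \emph{letter} of $\QG$ is an irreducible representation whose restriction to $S$ is $r_1$ or $r_0\oplus r_1$. For letters $X_1,\ldots,X_k$, let $[X_1\ldots X_k]$ be the smallest $\QG$-invariant subspace of $X_1\ot\cdots\ot X_k$ containing the unique copy of $r_k$. A family $\Lt$ of letters is \emph{thin} if
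\[\dim[XY]\leq(N-1)\min(\dim X,\dim Y)\qquad(X,Y\in\Lt).\]
\end{deft}

Every $\QG$-intertwiner acts on the copy of $r_k$ as a scalar. So in any decomposition into irreducibles this copy lies in a single summand, and $[X_1\ldots X_k]$ is irreducible. The fusion rules of $S$ give
\begin{equation}\label{subprod}
[X_1\ldots X_k]\subset[X_1\ldots X_j]\ot[X_{j+1}\ldots X_k].
\end{equation}
A family of letters of dimension $N-1$ is always thin.

\begin{prop}\label{local}
If $X_1,\ldots,X_k$ belong to a thin family and $k\geq2$, then
\[[X_1\ldots X_k]=\bigcap_{i=1}^{k-1}X_1\ot\cdots\ot[X_iX_{i+1}]\ot\cdots\ot X_k.\]
\end{prop}

\begin{proof}
We use induction on $k$. Let $k\geq3$ and put
\[A=[X_1\ldots X_{k-1}],\qquad B=[X_2\ldots X_k],\qquad M=[X_2\ldots X_{k-1}].\]
By the inductive hypothesis the intersection equals $(A\ot X_k)\cap(X_1\ot B)$. By \eqref{subprod} it contains $[X_1\ldots X_k]$ and is contained in $X_1\ot M\ot X_k$. Let $P$ be the projection onto the orthogonal complement of $[X_1\ldots X_k]$ in the intersection, and suppose that $P\neq0$.

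The projection onto $A$ is dominated by the projection onto $[X_1X_2]\ot X_3\ot\cdots\ot X_{k-1}$. Tracing out the first leg in both, we obtain
\[\frac{\dim A}{\dim M}\leq\frac{\dim[X_1X_2]}{\dim X_2}\leq N-1.\]
Similarly $\dim B\leq(N-1)\dim M$.

Let $t,L,R,Z$ be as in \eqref{LRZ} and put $c=\max(c_k,b_k)$. The projections $L-t$ and $R-t$ lie under $Z$, and their product has norm $c$ by \eqref{angle}. So their sum is at most $(1+c)Z$. Since $Pt=0$, we get
\[\Tr(PL)+\Tr(PR)\leq(1+c)\Tr(PZ).\]
By Lemma \ref{ptr} this reads
\[\frac{d_{k-1}}{\dim A}+\frac{d_{k-1}}{\dim B}\leq(1+c)\frac{d_{k-2}}{\dim M},\qquad\text{whence}\qquad\frac{2\rho_k}{N-1}\leq1+c.\]
By \eqref{dk} the left side of the last inequality is at least $1.375$ for $k=3$, and exceeds $1.3$ for $k\geq4$. By Lemma \ref{num} the right side is below $1.34$ and $1.21$, respectively. This is a contradiction.
\end{proof}

\begin{tw}\label{rigid}
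Let $S\subset\QG\subset\QK\subset O_N^+$. Let $\Gamma$ be a group of group-likes of $\QK$, and $\Lt$ a thin family of letters of $\QK$ which is stable under tensoring by $\Gamma$ on either side. Assume that:
\begin{enumerate}
\item over $\QK$, the representations $U$ and $(X\ot Y)\ominus[XY]$, for $X,Y\in\Lt$, are direct sums of members of $\Lt\cup\Gamma$;
\item the representations $X$ and $[XY]$ of $\QK$, for $X,Y\in\Lt$, stay irreducible on $\QG$, and no nontrivial element of $\Gamma$ becomes trivial on $\QG$.
\end{enumerate}
Then $\QG=\QK$.
\end{tw}

\begin{proof}
By (2), $\Lt$ is a thin family of letters of $\QG$, with the same subspaces $[XY]$. By Proposition \ref{local} each subspace $[X_1\ldots X_k]$ is the same for $\QG$ and $\QK$. So these representations of $\QK$ stay irreducible on $\QG$.

By (1), each irreducible representation of $\QK$ lies in $\Gamma$ or occurs in some product $X_1\ot\cdots\ot X_k$ with $X_i\in\Lt$. By Proposition \ref{local}, the complement of $[X_1\ldots X_k]$ in this product is spanned by the subspaces
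\[X_1\ot\cdots\ot\big((X_i\ot X_{i+1})\ominus[X_iX_{i+1}]\big)\ot\cdots\ot X_k.\]
By (1) again, these are direct sums of shorter products and of elements of $\Gamma$. By induction on $k$, every irreducible representation of $\QK$ lies in $\Gamma$ or is equivalent to some $[X_1\ldots X_k]$. Now apply \eqref{crit}.
\end{proof}

The letter $U$ of $O_N^+$ does not form a thin family, so this case needs a finer estimate.

\begin{prop}\label{full}
If $S\subset\QG\subset O_N^+$ and $\dim\End_\QG(U\ot U)=2$, then $\QG=O_N^+$.
\end{prop}

\begin{proof}
The representations $U_1$ and $U_2$ are irreducible for $\QG$. By \eqref{crit} it suffices to rule out a minimal $k\geq3$ for which $U_k$ is reducible.

Use the notation \eqref{LRZ} with all $X_i=U$, and write $\rho=\rho_k$ and $c=c_k$. The copy of $r_j$ in $U^{\ot j}$ lies in $U_j$, since it does not occur in lower tensor powers. So there is a nonzero projection $P\in\End_\QG(U^{\ot k})$ with range in $U_k$ and $Pt=0$. Put
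\[s=\frac{\Tr P}{D_{k-1}},\qquad\delta=\frac1\rho-\frac1N.\]
By \eqref{dk} we have $\delta<\frac1N$ and $\delta<\frac{12}{65}<0.185$.

The $S$-intertwiners of $U^{\ot k}$ act on the Hilbert space $\Mt=\Hom_S(r_{k-1};U^{\ot k})$. We claim that
\begin{enumerate}
\item[(a)] $s\geq1/N$;
\item[(b)] $s\leq\Tr_\Mt(PL)+\delta$;
\item[(c)] $\la L\phi,\phi\ra\geq1-s/\rho$ for every unit vector $\phi\in P\Mt$.
\end{enumerate}
By symmetry, (b) and (c) will then also hold for $R$.

The range of $P$ lies in $U_{k-1}\ot U$. By Frobenius reciprocity, $U_{k-1}$ occurs in the tensor product of this range with $U$. This proves (a).

The range of $L$ is $r_k\oplus2r_{k-1}\oplus r_{k-2}$. Let $L_0$ be the projection onto the last summand. Lemma \ref{ptr} gives
\[s\,d_{k-1}=\Tr(PL)=d_{k-1}\Tr_\Mt(PL)+\Tr(PL_0).\]
Let $P'$ be the projection onto $U_{k-2}\subset U_{k-1}\ot U$. Neither $r_k$ nor $r_{k-1}$ occurs in $U_{k-2}$, so
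\[\Tr(P'L_0)=\Tr(P'L)=d_{k-1}D_{k-2}/D_{k-1}\geq d_{k-1}/N.\]
Since $P+P'\leq1$, we get $\Tr(PL_0)\leq d_{k-2}-d_{k-1}/N=\delta\,d_{k-1}$. This proves (b).

Let $\phi\in\Mt$ be a unit vector with $L\phi=0$. The representation $r_{k-1}$ occurs in $r_j\ot U$ only if $j\geq k-2$, and it occurs once if $j=k-2$. Hence the range of $\phi$ lies in $\sigma\ot U$ for a single copy $\sigma$ of $r_{k-2}$ in $U^{\ot(k-1)}$. Lemma \ref{ptr}, applied to the compression to $U_{k-1}$ of the projection onto $\sigma$, gives $d_{k-1}\la P\phi,\phi\ra\leq s\,d_{k-2}$. Thus on $\Mt$ we have $\|(1-L)P\|^2=\|P(1-L)\|^2\leq s/\rho$. This proves (c).

On $\Mt$ both $L$ and $R$ have rank $2$. Split $\Mt$ into four parts according to whether the first and last legs lie in $\bc e$ or in $V$. On the part $(V,V)$, the operators $L$ and $R$ are rank one projections at an angle with cosine $c$. The remaining rank one parts of $L$ and $R$ lie in $(V,\bc e)$ and $(\bc e,V)$, respectively. So the nonzero eigenvalues of $\frac12(L+R)$ on $\Mt$ are
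\[\lambda_1=\tfrac{1+c}2,\qquad\lambda_2=\lambda_3=\tfrac12,\qquad\lambda_4=\tfrac{1-c}2.\]

Let $n=\dim P\Mt$. If $n=0$, then (a) and (b) give $1/N\leq\delta$, which is false. If $n\geq3$, then $P\Mt$ meets the kernel of $L$. So (c) gives $s\geq\rho>2.6$, while (b) gives $s\leq2+\delta$.

If $n\in\{1,2\}$, average (b) and (c) over $L$ and $R$. The min-max principle then yields
\[\rho(1-\lambda_n)\leq s\leq\lambda_1+\cdots+\lambda_n+\delta.\]
We compare the two ends using \eqref{dk} and Lemma \ref{num}. For $n=1$ the left end exceeds $2.6\cdot0.33=0.858$ and the right end is below $0.855$. For $n=2$ and $k=3$ the left end is at least $1.375$ and the right end is below $1.355$. For $n=2$ and $k\geq4$ the left end exceeds $1.3$ and the right end is below $1.25$. Each case is contradictory.
\end{proof}

\section{Quantum groups between $S_N^+$ and $O_N^+$}\label{secclass}

If $U$ is reducible for $\QG$, then $U=\gamma\oplus Y$ along $\bc^N=\bc e\oplus V$. Here $\gamma$ is a selfadjoint group-like and $Y$ is an orthogonal representation restricting to $v$. We begin with examples of this kind.

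\begin{deft}
The quantum group $B_N^+\approx O_{N-1}^+$ corresponds to $\gamma=1$ with no further relations on $Y$. The quantum group $B_N^{\#+}=O_{N-1}^+\,\hat\star\,\bz_2$ corresponds to no further relations on $\gamma$ and $Y$. For $1\leq\ell\leq\infty$, let $C(\QB_\ell)$ be the universal $C^*$-algebra generated by the entries of an orthogonal matrix $Y$ and by selfadjoint unitaries $\gamma,\gamma'$ such that
\[\gamma Y_{ij}=Y_{ij}\gamma',\qquad(\gamma\gamma')^\ell=1.\]
The last relation is omitted for $\ell=\infty$. The elements $\gamma,\gamma'$ are group-like, and $U=\gamma\oplus Y$.
\end{deft}

Since $\gamma'=\sum_iY_{ij}\gamma Y_{ij}$, the entries of $U$ generate $C(\QB_\ell)$. These quantum groups are the interpolating products of $O_{N-1}^+$ and $\bz_2$ from \cite{GW3}.

\begin{deft}
Let $\Gamma$ be a group with a marked pair of generators $(\gamma,\eps)$ such that $\gamma^2=\eps^2=1$. The generators may be trivial or equal. Let $\Lambda\subset\Gamma$ be a subgroup containing $\eps$. Define $C(S_N^+(\Gamma,\Lambda))$ as the quotient of $C(S_N^+)\star C^*(\Gamma)$ by the relations $gv_{ij}=v_{ij}g$ for $g\in\Lambda$. The fundamental representation is $U=\gamma\oplus\eps v$.
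\end{deft}

This is an amalgamated free product in the sense of \cite{Wa}. With $Y=\eps v$ we have $v\subset Y\ot Y$ and $\eps=\sum_iY_{ij}v_{ij}$, so the entries of $U$ generate the algebra. All the quantum groups just defined lie between $S$ and $O_N^+$.

We turn to examples with $U$ irreducible. Identify $\bc^N$ with the hyperplane $\sum x_i=0$ in $\bc^{N+1}$, by the real isometry which extends vectors of $V$ by zero and maps $e$ to a positive multiple of $(1,\ldots,1,-N)$. The $N$-dimensional irreducible representation $v'$ of $S_{N+1}^+$ then gives inclusions
\[S_N^+\subset S_{N+1}^+\subset S_{N+1}^+\times\bz_2\subset O_N^+.\]
Here $U=v'$ for $S_{N+1}^+$, and $U=\eps v'$ for the product, where $\eps$ is its nontrivial group-like. Finally, $\tau=1-2ee^*$ belongs to $\End_S(U)$. So replacing $U$ by $\tau U\tau$ turns an intermediate quantum group $\QG$ into another one, denoted $\QG^\tau$.

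\begin{tw}\label{thmB}
Let $N\geq5$. The compact quantum groups $\QG$ with $S_N^+\subset\QG\subset O_N^+$ are exactly the following:
\begin{enumerate}
\item $B_N^+$, $B_N^{\#+}$ and $\QB_\ell$ for $1\leq\ell\leq\infty$;
\item $S_N^+(\Gamma,\Lambda)$, one for each isomorphism class of data $(\Gamma,\gamma,\eps,\Lambda)$;
\item $O_N^+$, \ $H_N^+$, \ $(H_N^+)^\tau$, \ $S_{N+1}^+$, \ $(S_{N+1}^+)^\tau$, \ $S_{N+1}^+\times\bz_2$, \ $(S_{N+1}^+\times\bz_2)^\tau$.
\end{enumerate}
They are pairwise distinct as quantum subgroups of $O_N^+$.
\end{tw}

The theorem is the combination of Propositions \ref{red} and \ref{irr} below.

\subsection{Reducible fundamental representation}

Let $\Rt$ be the set of representations of $\QG$ on $V$ whose restriction to $S$ is the matrix $v$. By Schur's lemma, each representation restricting to $r_1$ is equivalent to exactly one member of $\Rt$. The set $\Rt$ is stable under conjugation and under tensoring by group-likes.

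\begin{lem}\label{two}
If $X,X'\in\Rt$ and $X\ot X'$ is reducible, then $X'=\bar Xg$ for some group-like $g$.
\end{lem}

\begin{proof}
The algebra $\End_\QG(X\ot X')$ is a nontrivial unital subalgebra of $\operatorname{span}(P_0,P_1,P_2)$, so it contains some $P_i$. We show that it contains $P_0$.

If $i\neq0$, put $T=P_i^\sharp\in\Hom_\QG(X'\ot\bar X';\bar X\ot X)$. Then $T^2=TT^*\in\End_\QG(\bar X\ot X)$. By Lemma \ref{rotP}, $T$ is invertible and $T^{-1}$ is a polynomial in $T^2$. Hence $1=T^{-1}T$ belongs to $\Hom_\QG(X'\ot\bar X';\bar X\ot X)$. Rotating back gives $P_0\in\End_\QG(X\ot X')$.

Thus $X\ot X'$ contains a group-like $g$, and Frobenius reciprocity gives $X'=\bar Xg$.
\end{proof}

\begin{prop}\label{red}
If $U$ is reducible for $\QG$, then $\QG$ is exactly one of the quantum groups in (1) and (2) of Theorem \ref{thmB}.
\end{prop}

\begin{proof}
Write $U=\gamma\oplus Y$. In each case we find $\QK\supset\QG$ in the list and apply Theorem \ref{rigid}. All letters used have dimension $N-1$, so thinness is automatic.

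Assume first that $P_1\notin\End_\QG(Y\ot Y)$. Then $Y\ot Y=1\oplus[YY]$ over $\QG$, and hence over any $\QK$ with $\QG\subset\QK\subset B_N^{\#+}$.

If $\gamma=1$, take $\QK=B_N^+$, $\Gamma=\{1\}$ and $\Lt=\{Y\}$. If $\gamma\neq1$ and $Y\ot\gamma Y$ is irreducible, take $\QK=B_N^{\#+}$, $\Gamma=\{1,\gamma\}$ and $\Lt=\Gamma Y\Gamma$. Up to outer factors from $\Gamma$, a product of two members of $\Lt$ is $Y\ot Y$ or, in the second case, $Y\ot\gamma Y$. So Theorem \ref{rigid} applies.

Otherwise $\gamma\neq1$, and Lemma \ref{two} gives $\gamma Y=Y\gamma'$ for a group-like $\gamma'\neq1$. It is selfadjoint, being equal to $\sum_iY_{ij}\gamma Y_{ij}$. Taking adjoints gives $Y\gamma=\gamma'Y$. Let $\ell$ be the order of $\gamma\gamma'$, so that $\QG\subset\QK=\QB_\ell$. The elements $\gamma,\gamma'$ generate in $R(\QG)$ the dihedral group of order $2\ell$. So the group $\Gamma$ which they generate in $R(\QK)$ maps injectively to $R(\QG)$. Take $\Lt=\Gamma Y=Y\Gamma$. Each product of two members has the form $(Y\ot Y)g$ with $g\in\Gamma$, and Theorem \ref{rigid} applies again.

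Assume now that $P_1\in\End_\QG(Y\ot Y)$. Let $Y_0\in\Rt$ be determined by $m\in\Hom_\QG(Y\ot Y;Y_0)$. It is the only summand of the selfconjugate representation $Y\ot Y$ which restricts to $r_1$, so $\bar Y_0=Y_0$. By Frobenius reciprocity $Y\subset Y\ot Y_0$. Lemma \ref{two} then gives a group-like $\eps$ with $Y_0=Y\eps$, and conjugating gives $Y_0=\eps^{-1}Y$. Hence $Y_0\ot Y_0=Y\ot Y$ and $m\in\Hom_\QG(Y_0\ot Y_0;Y_0)$.

The multiplication of $\bc^N=\bc e\oplus V$ is determined by its unit, the bilinear form on $V$ and $m$. So it intertwines the orthogonal representation $1\oplus Y_0$, which is therefore a magic unitary. Thus $v\mapsto Y_0$ defines a morphism $C(S_N^+)\to C(\QG)$.

We claim that if $g$ is a group-like and $Y_0\ot gY_0$ is reducible, then $g$ commutes with the entries of $Y_0$. Indeed, Lemma \ref{two} gives $gY_0=Y_0h$ for a group-like $h$. Tensoring each side with its conjugate gives $g(Y_0\ot Y_0)g^{-1}=Y_0\ot Y_0$. Compressing by $m$ gives $gY_0g^{-1}=Y_0$.

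Since $Y\ot Y=Y_0\ot\eps^{-1}Y_0\eps^{-1}$ is reducible, $\eps$ commutes with the entries of $Y_0$. Then $\eps Y_0=Y=Y_0\eps^{-1}$ shows that $\eps^2=1$.

Let $\Gamma\subset R(\QG)$ be the group generated by $\gamma$ and $\eps$, and let $\Lambda$ consist of its elements commuting with the entries of $Y_0$. Then $\QG\subset\QK=S_N^+(\Gamma,\Lambda)$. Take $\Lt=\Gamma v\Gamma$. Up to outer factors from $\Gamma$, a product of two members is $v\ot gv$ with $g\in\Gamma$. If $g\notin\Lambda$, it is irreducible on $\QG$ by the claim. If $g\in\Lambda$, it equals $g\oplus vg\oplus r_2g$ over $\QK$, and these summands are irreducible even on $S$. Theorem \ref{rigid} gives $\QG=\QK$.

It remains to see that there are no repetitions. The quantum groups in (1) contain $B_N^+$, so $P_1\notin\End(Y\ot Y)$ for them. This separates (1) from (2). The element $\gamma$ commutes with all products $Y_{ij}Y_{kl}$ in $C(\QB_\ell)$, but not in $C(B_N^{\#+})$. Next, let $a,\gamma$ be the standard involutions generating the dihedral group $\Delta$ of order $4\ell$, and let $Y'$ be the fundamental representation of $O_{N-1}^+$. The elements $Y=Y'a$, $\gamma$ and $\gamma'=a\gamma a$ of $C(O_{N-1}^+)\ot C^*(\Delta)$ satisfy the relations of $C(\QB_\ell)$. So in $C(\QB_\ell)$ we have $\gamma\neq1$, and $\gamma\gamma'$ has order exactly $\ell$.

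Finally, let $\Gamma$ permute the factors of $\bigotimes_{\Gamma/\Lambda}C(S_N^+)$. Map $C(S_N^+(\Gamma,\Lambda))$ to the crossed product, placing $v$ in the factor indexed by $\Lambda$. This shows that $\Gamma$ embeds, and that $\Lambda$ is exactly the set of its elements commuting with the entries of $v$. As $\gamma$, $v$ and $\eps$ are recovered from $U$, so are the data.
\end{proof}

\subsection{Irreducible fundamental representation}

\begin{prop}\label{irr}
If $U$ is irreducible for $\QG$, then $\QG$ is exactly one of the quantum groups in (3) of Theorem \ref{thmB}.
\end{prop}

\begin{proof}
Now $U$ is a letter. Write $U\ot U=1\oplus W\oplus[UU]$, and let $P$ be the projection onto $W$. If $W=0$, then $\QG=O_N^+$ by Proposition \ref{full}. Assume that $W\neq0$. On $S$ we have $U\ot U=2r_0\oplus3r_1\oplus r_2$, so $W=a\,r_0\oplus b\,r_1$ with $a\leq1$.

We first determine $P$. The space $\Hom_S(r_1;U\ot U)$ has an orthonormal basis consisting of the isometries
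\[\alpha:x\mapsto e\ot x,\qquad\beta:x\mapsto x\ot e,\qquad\mu=\sqrt{\tfrac N{N-2}}\;m^*.\]
On this space $P$ acts as a projection of rank $b$. An $S$-fixed unit vector $\zeta$ orthogonal to $\xi$ satisfies $|\la\zeta,e\ot e\ra|^2=1-\frac1N$. Lemma \ref{ptr}, with $T=ee^*$ in the first leg, therefore gives
\[a\big(1-\tfrac1N\big)+(N-1)\la P\alpha,\alpha\ra=\frac{a+b(N-1)}N.\]
The second leg gives the same equation for $\beta$. Hence
\begin{equation}\label{diag}
\la P\alpha,\alpha\ra=\la P\beta,\beta\ra=\frac{b(N-1)-a(N-2)}{N(N-1)}.
\end{equation}
This number is nonnegative, so $b\geq1$. It is at most $b/N$, so $1\geq\la P\mu,\mu\ra\geq b(1-\frac2N)$, and thus $b=1$. The same argument applies to every nonzero subrepresentation of $W$. So $W$ is irreducible, and $\End_\QG(U\ot U)$ has basis $1,E,P$.

On $\Hom_S(r_1;U\ot U)$, then, $P$ is the projection onto a unit vector $\psi_1\alpha+\psi_2\beta+\psi_3\mu$. We may take $\psi_3>0$. By \eqref{diag}, the numbers $|\psi_1|=|\psi_2|>0$ and $\psi_3$ depend only on $a$.

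Put $\kappa=\Tr P/(N^2-1)\in(0,1)$ and $Q=P-\kappa(1-E/N)$. This operator spans the orthogonal complement of $1$ and $E$ in $\End_\QG(U\ot U)$, so $Q^\sharp$ is a multiple of $Q$. The coefficient $\la Q(e\ot e),e\ot e\ra=(a-\kappa)(1-\frac1N)$ is nonzero and unchanged by rotation. Hence $Q^\sharp=Q$.

For real $x,y,z\in V$ put $\theta=\psi_3\sqrt{N/(N-2)}\sum_ix_iy_iz_i$, which is a nonzero symmetric trilinear form. With scalar products linear in the first variable, we have
\[\la Q(x\ot y),e\ot z\ra=\psi_1\theta,\quad\la Q(x\ot y),z\ot e\ra=\psi_2\theta,\quad\la Q(e\ot x),y\ot z\ra=\bar\psi_1\theta.\]
By \eqref{rot} and $Q^\sharp=Q$ it follows that $\psi_1=\bar\psi_1=\psi_2$. So for each value of $a$ there are at most two possibilities for $P$, which differ in the sign of $\psi_1$. Conjugation by $\tau\ot\tau$ exchanges them.

The value $a=0$ occurs for $H_N^+$, and $a=1$ occurs for $S_{N+1}^+$. Replacing $\QG$ by $\QG^\tau$ if necessary, we may assume that $P$ is the same as for one of these two.

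Let $a=0$. Then $P=\Theta-E/N$, so $\QG\subset\QK=H_N^+$. Take $\Gamma=\{1\}$ and $\Lt=\{U,W\}$. The decomposition of $U\ot U$ is the same for $\QG$ and $\QK$. Over $\QK$, the representation $1\oplus W$ is the magic unitary $(U_{ij}^2)$. Hence $W\ot W=1\oplus W\oplus[WW]$, where $[WW]$ restricts to $r_2$ and so is irreducible on $\QG$.

By Frobenius reciprocity $U\ot W$ contains $U$ over $\QK$, and the complement restricts to $r_1\oplus r_2$. If this complement were reducible on $\QG$, then the copy of $r_2$, which lies in $V\ot W$, would be $\QG$-invariant. This contradicts Lemma \ref{ptr} with $T=ee^*$. The same argument works for $W\ot U$. Finally $\dim[UU]=N(N-1)$ and $\dim[UW]=\dim[WU]=N(N-2)$, so $\Lt$ is thin. Theorem \ref{rigid} gives $\QG=H_N^+$.

Let $a=1$. The relation $P\in\End(U\ot U)$ defines a quantum subgroup $\QK'\subset O_N^+$ containing both $\QG$ and $S_{N+1}^+$. With the fundamental representation $1\oplus U$, it lies between $S_{N+1}^+$ and $O_{N+1}^+$. Apply Proposition \ref{red} with $N+1$ in place of $N$. Here $\gamma=1$, and $P$ plays the role of $P_1$. So $\QK'=S_{N+1}^+(\Gamma,\Lambda)$ with $\Gamma=\Lambda$ generated by $\eps$, and therefore $\QG\subset S_{N+1}^+\times\bz_2$.

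If $\eps$ is nontrivial on $\QG$, take $\QK=S_{N+1}^+\times\bz_2$, $\Gamma=\{1,\eps\}$ and $\Lt=\{v',\eps v'\}$. Otherwise take $\QK=S_{N+1}^+$, $\Gamma=\{1\}$ and $\Lt=\{v'\}$. In both cases a product of two members of $\Lt$ is $U\ot U$ up to an element of $\Gamma$. Over $\QK$ it is the sum of an element of $\Gamma$, a member of $\Lt$ and a representation of dimension $N^2-N-1\leq N(N-1)$. All three are irreducible on $\QG$. Theorem \ref{rigid} gives $\QG=\QK$.

The seven quantum groups in (3) are distinguished by $P$ and, when $a=1$, by the existence of a nontrivial group-like.
\end{proof}

Theorem \ref{thmB} describes the remaining edges of the square at $p=0$. We record two such consequences, together with a further maximality result.

\begin{cor}
Let $N\geq5$.
\begin{enumerate}
\item The quantum groups strictly between $B_N^+$ and $O_N^+$ are $B_N^{\#+}$ and the $\QB_\ell$.
\item The only quantum group strictly between $S_N^+$ and $H_N^+$ is $S_N^+\times\bz_2$.
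\item $S_N^+$ is a maximal quantum subgroup of $S_{N+1}^+$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The orthogonal matrix $-\tau$ belongs to $B_N^+$. So neither $P_1$ nor a projection $P$ as in Proposition \ref{irr} can be an intertwiner: the first is excluded because $B_N^+\approx O_{N-1}^+$, and the second because it does not commute with $\tau\ot\tau$.

(2) If $U$ is irreducible, then $P=\Theta-E/N$ and $\QG=H_N^+$. If $U=\gamma\oplus Y$, then $\Theta$ compresses to a nonzero intertwiner from $\gamma Y$ to $Y\ot Y$. So we are in case (2) of Theorem \ref{thmB}, with $\eps=\gamma$.

(3) If $v'$ is irreducible on $\QG\subset S_{N+1}^+$, then Proposition \ref{irr} gives $\QG=S_{N+1}^+$. Otherwise $\bc e$ carries a group-like $\gamma$. The map $m$ of $S_{N+1}^+$ sends $e\ot e$ to a nonzero multiple of $e$, so $\gamma^2=\gamma$ and $\gamma=1$. Thus $\QG$ fixes the last basis vector of $\bc^{N+1}$, and $\QG=S_N^+$.
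\end{proof}

\section{Other values of the parameters}

\begin{rem}
Theorem \ref{thmB} fails for $N=4$. The quantum group $S_4^+$ is monoidally equivalent to $SO_3$, with $r_1$ corresponding to the vector representation (\cite{BB}). The half-liberated quantum group satisfies $SO_3\subset O_3^*\subsetneq O_3^+$, and the tensor square of its fundamental representation has two irreducible summands (\cite{BSp}). Transport its intertwiner spaces through the equivalence and apply Tannaka--Krein duality. We obtain $S_4^+\subset\QG\subsetneq B_4^+$ with $\gamma=1$ and $P_1\notin\End_\QG(Y\ot Y)$. This quantum group is not on the list.
\end{rem}

The list in Theorem \ref{thmB} is countable. We finish by showing that for $p\geq1$ the situation is different. We use the following result of Grigorchuk (\cite{Gr}): there are continuum many groups with pairwise inequivalent growth functions, each generated by three involutions $\gamma_1,\gamma_2,\gamma_3$ such that $\gamma_2\gamma_3=\gamma_3\gamma_2$.

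\begin{tw}\label{thmC}
Let $p\geq1$ and $(p,q)\neq(1,0)$. There are continuum many pairwise non-isomorphic compact quantum groups $\QG$ with $S^+(p,q)\subset\QG\subset O^+(p,q)$.
\end{tw}

\begin{proof}
The fundamental representation $U$ of $S^+(p,q)$ is a magic unitary commuting with the flip $F:e_z\mapsto e_{\bar z}$. Let $Q_1$ be the projection onto the line spanned by $\sum_ze_z$, and put $Q_2=\frac12(1-F)$ and $Q_3=1-Q_1-Q_2$. These are real projections of ranks $1$, $p$ and $p+q-1$, so they are nonzero. They commute with $F$ and $U$.

For a group $\Gamma$ as above, put
\[\tilde U=\sum_{i=1}^3Q_iU\ot\gamma_i\in M_N\big(R(S^+(p,q))\ot\bc[\Gamma]\big).\]
This is a unitary representation of $S^+(p,q)\times\widehat\Gamma$. It has selfadjoint entries and commutes with $F$, so its entries generate $R(\QG_\Gamma)$ for some $\QG_\Gamma\subset O^+(p,q)$. Applying the trivial character of $\Gamma$ shows that $S^+(p,q)\subset\QG_\Gamma$.

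The algebra $R(\QG_\Gamma)$ contains $\gamma_1$, because $Q_1\tilde U=Q_1\ot\gamma_1$. If it contains $g\in\Gamma$, then it contains $\gamma_ig\gamma_i$, because
\[(Q_i\tilde U)\,g\,(Q_i\tilde U)^*=Q_i\ot\gamma_ig\gamma_i.\]
So the group of group-likes of $\QG_\Gamma$ contains the normal closure of $\gamma_1$. This subgroup has index at most $4$ in $\Gamma$. It is therefore finitely generated and has the same growth as $\Gamma$.

The group-likes of a compact matrix quantum group form a countable group, which has only countably many finitely generated subgroups. Hence each isomorphism class of quantum groups contains $\QG_\Gamma$ for only countably many members $\Gamma$ of Grigorchuk's family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba1} T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, \emph{C. R. Acad. Sci. Paris} \textbf{322} (1996), 241--244.

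\bibitem{Ba2} T. Banica, Symmetries of a generic coaction, \emph{Math. Ann.} \textbf{314} (1999), 763--780.

\bibitem{Ba3} T. Banica, Homogeneous quantum groups and their easiness level, arXiv:1806.06368.

\bibitem{Ba4} T. Banica, Unitary quantum groups vs quantum reflection groups, arXiv:1904.12647.

\bibitem{BB} T. Banica and J. Bichon, Quantum groups acting on 4 points, \emph{J. Reine Angew. Math.} \textbf{626} (2009), 75--114.

\bibitem{BBCC} T. Banica, J. Bichon, B. Collins and S. Curran, A maximality result for orthogonal quantum groups, arXiv:1106.5467.

\bibitem{BSk} T. Banica and A. Skalski, Two-parameter families of quantum symmetry groups, \emph{J. Funct. Anal.} \textbf{260} (2011), 3252--3282; arXiv:1009.4845.

\bibitem{BSp} T. Banica and R. Speicher, Liberation of orthogonal Lie groups, \emph{Adv. Math.} \textbf{222} (2009), 1461--1501.

\bibitem{BhS} J. Bhowmick and A. Skalski, Quantum isometry groups of noncommutative manifolds associated to group $C^*$-algebras, \emph{J. Geom. Phys.} \textbf{60} (2010), 1474--1489.

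\bibitem{BJ} D. Bisch and V.F.R. Jones, Singly generated planar algebras of small dimension, \emph{Duke Math. J.} \textbf{101} (2000), 41--75.

\bibitem{BCV} M. Brannan, B. Collins and R. Vergnioux, The Connes embedding property for quantum group von Neumann algebras, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 3799--3819.

\bibitem{Chi} A. Chirvasitu, Topological generation results for free unitary and orthogonal groups, \emph{Internat. J. Math.} \textbf{31} (2020).

\bibitem{Gr} R.I. Grigorchuk, Degrees of growth of finitely generated groups, and the theory of invariant means, \emph{Math. USSR-Izv.} \textbf{25} (1985), 259--300.

\bibitem{GW1} D. Gromada and M. Weber, Intertwiner spaces of quantum group subrepresentations, arXiv:1811.02821.

\bibitem{GW2} D. Gromada and M. Weber, Generating linear categories of partitions, arXiv:1904.00166.

\bibitem{GW3} D. Gromada and M. Weber, New products and $\bz_2$-extensions of compact matrix quantum groups, arXiv:1907.08462.

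\bibitem{Jo} V.F.R. Jones, Quadratic tangles in planar algebras, \emph{Duke Math. J.} \textbf{161} (2012), 2257--2295.

\bibitem{McC} J.P. McCarthy, Maximality levels of the classical permutation group in the quantum permutation group, arXiv:2603.21759.

\bibitem{Wa} S. Wang, Free products of compact quantum groups, \emph{Comm. Math. Phys.} \textbf{167} (1995), 671--692.

\bibitem{We} M. Weber, On the classification of easy quantum groups, \emph{Adv. Math.} \textbf{245} (2013), 500--533.

\bibitem{Wo} S.L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} \textbf{93} (1988), 35--76.

\end{thebibliography}

\end{document}
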